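\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newenvironment{pf}{\par\noindent{\bf Proof. }}{\hfill$\#$\par\medskip}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cO}{{\cal O}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\eps}{\epsilon}
\newcommand{\Cm}{C^{\bf m}}
\renewcommand{\Re}{{\rm Re\,}}
\renewcommand{\Im}{{\rm Im\,}}

\begin{document}
\title{Sharp remainder estimates for Bergman-Hodge kernels of high powers of
complex line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a holomorphic line bundle with real analytic metrics and non-degenerate
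curvature of any signature, we show that the Bergman-Hodge kernel of the
$k$-th power is given by an analytic phase and an analytic symbol, up to
$\cO(e^{-ck})$. In every Denjoy-Carleman class stable under derivation we find
the optimal order of the remainder and of the off-diagonal decay. We also
determine the closed sets on which analyticity may fail without risk for the
exponential decay. They are the totally disconnected ones, which disproves a
conjecture of Zelditch.
\medskip

\centerline{\bf R\'esum\'e}\smallskip
Pour des m\'etriques analytiques et une courbure non d\'eg\'en\'er\'ee de
signature quelconque, nous d\'ecrivons le noyau de Bergman-Hodge \`a une erreur
exponentiellement petite pr\`es. Nous donnons les estimations optimales dans
les classes de Denjoy-Carleman, et nous montrons que la d\'ecroissance
exponentielle n'entra\^{\i}ne pas l'analyticit\'e.
\end{abstract}

\tableofcontents

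\section{Introduction}

Consider a compact connected complex manifold $X$ of dimension $n$ and a
holomorphic line bundle $L$ on it. We fix a Hermitian metric on $X$, a
Hermitian metric on $L$ and a positive density $dv$, all smooth, and call these
three objects the \emph{data}. Write $\Theta$ for the Chern curvature of $L$,
and $\Box_k=(\db+\db^*)^2$ for the Hodge Laplacian on $(0,\bullet)$-forms with
values in $L^k$. For $E\ge0$, let $K_{k,E}$ be the kernel of the spectral
projection $\Pi_{k,E}=1_{[0,E]}(\Box_k)$. Thus $K_k=K_{k,0}$ is the
Bergman-Hodge kernel.

Suppose that $\Theta$ is everywhere non-degenerate of index $q$, that is, with
$q$ negative eigenvalues. R.~Berman and J.~Sj\"ostrand \cite{BS} proved that
for large $k$ the kernel $K_k$ lives in degree $q$ and is $\cO(k^{-\infty})$ off
the diagonal, while near the diagonal, in unitary frames,
\begin{equation}\label{i.1}
K_k(x,y)=k^ne^{k\psi(x,y)}b(x,y;k)+\cO(k^{-\infty}),\qquad
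b\sim\sum_{l\ge0}b_l(x,y)k^{-l}.
\end{equation}
Here we determine how small the remainder can be made.

Our main result says that for real analytic data and any $q$, one can choose
$\psi$ and the $b_l$ holomorphic in a fixed complex neighborhood of the diagonal,
with $|b_l|\le C^{l+1}l!$, so that
\begin{equation}\label{i.2}
K_k(x,y)=k^ne^{k\psi(x,y)}\sum_{l\le k/C}b_l(x,y)k^{-l}+\cO(e^{-ck}).
\end{equation}
Analyticity is only needed near the point considered. If $\Theta$ is allowed to
degenerate or change signature elsewhere, then (\ref{i.2}) still holds for
$K_{k,E}$ with $e^{-ck}\le E\le ck$. See Theorem \ref{main.an}.

This is the end point of a scale of results. Let $(m_j)$ be a sequence with
\begin{equation}\label{i.3}
1=m_0\le m_1,\qquad m_j^2\le m_{j-1}m_{j+1},\qquad m_{j+1}\le C^{j+1}m_j .
\end{equation}
A function is of class $\Cm$ if locally
$|\partial^\alpha f|\le C^{|\alpha|+1}|\alpha|!\,m_{|\alpha|}$. Put
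\begin{equation}\label{i.4}
\tau(k)=\max_{N\ge1}\,\log\frac{(k/N)^{N/2}}{m_N}.
\end{equation}
The analytic class has $m_j=1$ and $\tau\asymp k$. The Gevrey class of order $s$
has $m_j=j!^{s-1}$ and $\tau\asymp k^{1/(2s-1)}$. Quasi-analytic classes are
allowed. For data of class $\Cm$, a suitable truncation of (\ref{i.1}) has the
remainder $\cO(e^{-c\tau(k)})$ (Theorem \ref{main}), and with $d=d(x,y)$,
\begin{equation}\label{i.5}
|K_k(x,y)|\le Ck^n\exp\Big(-c\min\big(kd^2,\sqrt{k\tau(k)}\,d\big)\Big)
\end{equation}
(Theorem \ref{decay}). Up to the values of the constants, both estimates are
optimal in every class, every dimension and every signature (Theorem
\ref{sharp}).

We also consider the converse problem. S.~Zelditch conjectured (see
\cite{Chr3}) that for positive $L$, exponential decay of $K_k$ off the diagonal
forces the metric of $L$ to be analytic. We show that if the data are analytic
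outside a closed set $S$, then $K_k(x,y)$, $x\ne y$, is exponentially small
unless $x$ and $y$ lie in the same connected component of $S$ (Theorem
\ref{barrier}). For positive $L$ this condition cannot be weakened (Theorem
\ref{converse}). In particular the conjecture is false (Corollary \ref{zel}).
We do not decide whether exponential decay implies analyticity on a dense open
set.

\subsection{Overview}

In Section \ref{rev} we write $\db+\db^*$ in Darboux coordinates for the
curvature form. After rescaling, each term of its Taylor expansion contains at
most one covariant derivative of the model connection, and this derivative is
absorbed by the model resolvent. In Section \ref{res} we deduce that the $j$-th
term of the perturbation series has size $C^jj^{j/2}m_j$. In Section \ref{ph}
a Borel transformation and the implicit function theorem turn this bound into
bounds for $\psi$ and $b_l$. The true projection is compared with the series in
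Section \ref{gl}, and Section \ref{dec} treats the region away from the
diagonal. Section \ref{ex} contains the examples. Two elementary lemmas are
proved in the appendix.

\subsection{Historical remarks}

For positive $L$, the diagonal expansion goes back to G.~Tian \cite{Ti},
D.~Catlin \cite{Ca} and S.~Zelditch \cite{Ze}. In this case (\ref{i.2}) is due
to O.~Rouby, J.~Sj\"ostrand, S.~V\~u Ng\d{o}c \cite{RSV} and A.~Deleporte
\cite{De}, with other proofs in \cite{Cha,HX2,DHS}. The Gevrey remainder was
obtained by H.~Xiong and H.~Xu \cite{XX}, who also showed that their bound on
the coefficients is optimal. These works use the fact that the null space
consists of holomorphic sections.

Still for positive $L$, M.~Christ \cite{Chr1,Chr2} found the optimal
off-diagonal decay for $C^\infty$ metrics. H.~Hezari and H.~Xu \cite{HX1} proved
upper bounds of the type (\ref{i.5}) in Denjoy-Carleman classes, with the same
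rate in the Gevrey case. Christ \cite{Chr3} proved Zelditch's conjecture for
weights on $\C^n$ that depend only on $\Re z$.

In mixed signature, the expansion was obtained in \cite{BS} and by X.~Ma and
G.~Marinescu \cite{MM}. C.-Y.~Hsiao and G.~Marinescu \cite{HM} localized it to the
non-degenerate set, for polynomially small $E$ or under a polynomial spectral
gap; see also \cite{Chi}. Off the diagonal one has bounds of the form
$k^ne^{-c\sqrt k\,d}$, see \cite{DLM,Kor}. As far as we know, neither
(\ref{i.2}) nor its Gevrey analogue was available for $0<q<n$.

We borrow several ideas. The rescaling and the formal resolvent expansion are
those of X.~Dai, K.~Liu, X.~Ma \cite{DLM} and of \cite{MM}. Lemma \ref{susy} is a
formal version of the supersymmetry argument in \cite{BS}. The description of
analytic symbols by convergent Borel transforms is classical, cf.\ \cite{BK}.
Approximating by Taylor polynomials and iterating a local estimate, as in
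Section \ref{dec}, is the method of \cite{Chr2,HX1}. The form of the expansion
(\ref{i.1}) is taken from \cite{BS} and is not reproved.

\section{Darboux coordinates and the model operator, a review}\label{rev}

Constants $C,c>0$ may change from line to line. They do not depend on $k$, on
the order $N$, or on the base point $y$. We always take $k$ large.

\subsection{The regularity classes}

Under (\ref{i.3}), $\Cm$ is an algebra stable under differentiation,
composition and inversion of local diffeomorphisms, and flows of $\Cm$ vector
fields are $\Cm$ in the initial point \cite{Ko,RS}. The sequence
$\mu_j=m_j^{1/j}\ge1$ is non-decreasing.

\begin{lem}\label{tau}
We have $\tau(k)/\log k\to\infty$. If $N$ realizes the maximum in
{\rm(\ref{i.4})}, then $N\to\infty$ with $k$, $N\mu_N^2\le k$, and
$\tau(k)\le k/(2\mu_N^2)$. For fixed $A\ge1$ and large $k$,
$\tau(k/A)\ge\tau(k)/(2A)$.
\end{lem}
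\begin{pf}
Write $\tau(k)=\max_N\frac N2\log(k/(N\mu_N^2))$. Testing with a fixed $N$
gives the first claim. The next three follow from
$0<\tau(k)\le\frac N2\log k$ and $\log s\le s$. For the last one, test
$\tau(k/A)$ with the integer part of $N/A$.
\end{pf}

\subsection{Rescaling}\label{resc}

Put $t=k^{-1/2}$ and $\cD=t(\db+\db^*)$. Until the end of Section \ref{dec},
$L^2$ norms are taken with respect to $k^ndv$. On a ball $B(x,t)$ dilated to
unit size, and in a suitable unitary frame, $\cD$ is uniformly elliptic with
coefficients bounded in $C^\infty$. The interior elliptic estimates give
\begin{equation}\label{r.1}
|(t\nabla)^\ell u(x)|\le C_\ell\sup_{i\ge0}\|\cD^iu\|_{L^2(B(x,t))},\qquad
\|t\nabla u\|\le C(\|\cD u\|+\|u\|).
\end{equation}
This needs no assumption on $\Theta$.

Assume now that near $x_0$ the data are $\Cm$ and $\Theta$ is non-degenerate of
index $q$. Moser's proof of the Darboux theorem gives real $\Cm$ coordinates
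$x_1,\dots,x_{2n}$ in which
$i\Theta=\frac12\sum\omega_{ab}\,dx_a\wedge dx_b$ has constant coefficients. By
Poincar\'e's lemma, $L$ has a unitary $\Cm$ frame in which the connection on
$L^k$ is $d-\frac{ik}2\sum\omega_{ab}x_a\,dx_b$. We trivialize $\Lambda^{0,\bullet}T^*X$ by
an orthonormal $\Cm$ frame which respects the degree, divided by $(dv/dx)^{1/2}$.
Then the local $L^2$ structure is that of Lebesgue measure, and local kernels
will be taken with respect to $dx$. Coordinate and Riemannian distances are
comparable, and we pass freely from one to the other.

Given $y$ near $x_0$, we \emph{center} the frame of $L$ at $y$ by multiplying it
by $\exp(\frac i2\sum\omega_{ab}y_ax_b)$, and we put $x=y+tZ$. Then
\begin{equation}\label{r.2}
\cD=\sum_{a=1}^{2n}c_a(y+tZ)\nabla_a+t\,c_0(y+tZ),\qquad
\nabla_b=\partial_{Z_b}-\frac i2\sum_a\omega_{ab}Z_a,
\end{equation}
where the matrices $c_a$ are $\Cm$ and independent of $k$ and $y$. The point of
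these coordinates is that $\nabla_b$ does not depend on $t$.

For $N\ge1$ and $0<r\le1$, consider the condition
\begin{equation}\label{H}
\sum_{|\alpha|=j}\frac{|\partial^\alpha c_a(x)|}{\alpha!}\le A_0r^{-j},\qquad
|x-y|\le r,\quad j\le N,\quad 0\le a\le 2n.
\end{equation}
It holds for all $N$ with $r=r_N:=1/(A_1\mu_N)$, if $A_0,A_1\ge1$ are large
constants. Our small parameter is
\begin{equation}\label{r.3}
\eps=t\sqrt N/r .
\end{equation}
In all statements involving $t$, we assume (\ref{H}) and that $\eps$ is below a
sufficiently small constant.

\subsection{The model operator}

Let $D_0=\sum c_a(y)\nabla_a$. Choose complex linear coordinates on
$T_yX=\R^{2n}$ such that the $d\bar z_j$ are orthonormal and
$\Theta(y)=\sum\kappa_j\,dz_j\wedge d\bar z_j$. Then $D_0$ is the sum of
$\sum d\bar z_j^\wedge B_j$ and its adjoint, where
$B_j=\partial_{\bar z_j}+\kappa_jz_j/2$. For $j\le n$ put
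\[
a_j=|\kappa_j|^{-1/2}B_j\ \hbox{ if }\kappa_j>0,\qquad
a_j=|\kappa_j|^{-1/2}B_j^*\ \hbox{ if }\kappa_j<0,
\]
and let $a_{n+j}$ be obtained from $a_j$ by complex conjugation of the
coefficients. Then $[a_i,a_j]=0$ and $[a_i,a_j^*]=\delta_{ij}$ for $i,j\le2n$.
The $a_j,a_j^*$ span the same space as the $Z_b,\partial_{Z_b}$, with uniformly
bounded transition matrices. The $\nabla_b$ are combinations of the
$a_j,a_j^*$ with $j\le n$. If $J_-=\{j;\,\kappa_j<0\}$, then on the component
$d\bar z_J$,
\begin{equation}\label{r.4}
D_0^2=\sum_{j\le n}|\kappa_j|\,a_j^*a_j+\sum_{j\in J\triangle J_-}|\kappa_j| .
\end{equation}
So the null space of $D_0$ is non-trivial and lies in degree $q$. We fix
$\lambda_0\in\,]0,1]$ so that $0$ is the only point of the spectrum of $D_0$ in
$[-2\lambda_0,2\lambda_0]$, for all $y$ near $x_0$.

The harmonic oscillator $\cN=\sum_1^{2n}a_j^*a_j$ commutes with $D_0^2$. For
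$0\le p\le N$ put
\[
\|f\|_p=\|(1+\cN/N)^{p/2}f\|,\qquad \|f\|_p'=\|f\|_p+\sum_b\|\nabla_bf\|_p .
\]

\begin{lem}\label{model}
Let $R_0(\lambda)=(\lambda-D_0)^{-1}$, $|\lambda|=\lambda_0$. Uniformly in $p$
and $N$,
\begin{gather}
\|Z_bf\|_p+\|\partial_{Z_b}f\|_p\le C\sqrt N\,\|f\|_{p+1},\qquad
\|R_0f\|_p'\le C\|f\|_p,\label{r.5}\\
\|f\|_{p+1}\le C\Big(\|f\|_p+N^{-1/2}\sum_j\|a_jf\|_p\Big).\label{r.6}
\end{gather}
\end{lem}
\begin{pf}
The operators $a_j,a_j^*$ shift the eigenvalue $\nu$ of $\cN$ by one, and have
norm at most $\sqrt{\nu+1}$ on the eigenspace. Such a shift changes the weight
by a factor at most $(1+1/N)^{p/2}\le e^{1/2}$. This gives the first estimate
in (\ref{r.5}). It also gives (\ref{r.6}), since
$\|f\|_{p+1}^2=\|f\|_p^2+N^{-1}\sum\|a_j(1+\cN/N)^{p/2}f\|^2$.

Write $R_0=(\lambda+D_0)(\lambda^2-D_0^2)^{-1}$. Then $R_0$ and $\nabla_bR_0$ are
finite sums of terms $M(\lambda^2-D_0^2)^{-1}$, where $M$ is a constant matrix
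times a monomial of degree $\le2$ in the $a_j,a_j^*$, $j\le n$. Each term is
bounded in $L^2$ by (\ref{r.4}), and shifts $\nu$ by a fixed amount of modulus
$\le2$. Hence it is bounded for $\|\cdot\|_p$.
\end{pf}

Let $B_R=\{|Z|<R\}\subset\R^{2n}$. By \cite[Theorem 1.4.2]{Ho} there is
$\chi\in C_0^\infty(B_{2\sqrt N};[0,1])$, equal to $1$ on $B_{\sqrt N}$, with
$|\partial^\alpha\chi|\le(C\sqrt N)^{|\alpha|}$ for $|\alpha|\le N$. Put
\[
T(v)=\max_{|\alpha|\le N}N^{-|\alpha|/2}\|\partial^\alpha v\|_{L^2(B_{2\sqrt N})}.
\]
The next two lemmas are proved in the appendix.

\begin{lem}\label{test}
{\rm(a)} $\|\chi v\|_N\le C^NT(v)$.

\noindent{\rm(b)} If $N\ge2n+2$, then
$|v(0)|\le C^NT(v)^{1/2}(\int\chi|v|^2)^{1/4}$.

\noindent{\rm(c)} If $v$ is entire and $|v|\le1$ on the complex ball of radius
$(2+2n)\sqrt N$, then $T(v)\le C^N$.
\end{lem}

\begin{lem}\label{ell}
If $\|\cD^iu\|_{L^2(B_{3\sqrt N})}\le1$ for all $i\ge0$, then $T(u)\le C^N$.
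\end{lem}

\section{The associated formal resolvent}\label{res}

Let $c_{a,j}(Z)$ be the homogeneous part of degree $j$ in the Taylor series of
$c_a(y+Z)$. The Taylor series of (\ref{r.2}) in $t$ is
\[
\widehat D=\sum_{j\ge0}t^jD_j,\qquad
D_j=\sum_{a\ge1}c_{a,j}\nabla_a+c_{0,j-1}\quad(j\ge1).
\]
The $D_j$ are symmetric on the Schwartz space ${\cal S}$, because $\cD$ is
symmetric. For $0<|\lambda|<2\lambda_0$, the formal series $\lambda-\widehat D$
has the two-sided inverse $\widehat R(\lambda)=\sum t^jR_j(\lambda)$ on
${\cal S}$, where
\begin{equation}\label{s.1}
R_j=\sum_{j_1+\dots+j_l=j,\ j_i\ge1}R_0D_{j_1}R_0\cdots D_{j_l}R_0,\qquad j\ge1 .
\end{equation}

\begin{prop}\label{Rj}
Assume {\rm(\ref{H})}. For $|\lambda|=\lambda_0$ and $p+j\le N$,
\[
\|R_jf\|_p'\le C(C\sqrt N/r)^j\|f\|_{p+j}.
\]
\end{prop}
\begin{pf}
By (\ref{H}) and (\ref{r.5}),
$\|D_iR_0f\|_p\le(C\sqrt N/r)^i\|f\|_{p+i}$ for $i\ge1$, $p+i\le N$. The sum
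(\ref{s.1}) has $2^{j-1}$ terms.
\end{pf}

Let $\eta$ be a cutoff with values in $[0,1]$, supported in $|x-y|<r$, equal to
$1$ for $|x-y|\le r/2$, and with $|\partial_x\eta|\le C/r$. After multiplication
by $\eta$, functions of $Z$ become forms on $X$.

\begin{prop}\label{param}
Let $f\in C_0^\infty(B_{2\sqrt N})$, $|\lambda|=\lambda_0$ and
$v(\lambda)=\sum_{j<N}t^jR_j(\lambda)f$. Then
\begin{equation}\label{s.2}
(\lambda-\cD)\,\eta v(\lambda)=f+g(\lambda),\qquad
\|g(\lambda)\|\le(C\eps)^N\|f\|_N .
\end{equation}
\end{prop}
\begin{pf}
We have $\eta f=f$. Since $\widehat R$ inverts $\lambda-\widehat D$,
\[
g=-\sum_{j<N}\Big(\eta\Big(\cD-\sum_{i<N-j}t^iD_i\Big)+[\cD,\eta]\Big)t^jR_jf .
\]
Put $l=N-j$ and $w=t^jR_jf$. We use Taylor's formula and (\ref{H}), and the fact
that $[\cD,\eta]$ is a bounded matrix supported in $t|Z|\ge r/2$. It follows
that the $j$-th term is pointwise bounded by
\[
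C(2t|Z|/r)^l(|w|+|\nabla w|)+Ct(t|Z|/r)^{l-1}|w| .
\]
By (\ref{r.5}) its norm is at most $(C\eps)^l\|w\|_l'$, and
$\|w\|_l'\le C(C\eps)^j\|f\|_N$ by Proposition \ref{Rj}.
\end{pf}

Now define
\[
P_j=\frac1{2\pi i}\oint_{|\lambda|=\lambda_0}R_j(\lambda)\,d\lambda,\qquad
Q=\sum_{j<N}t^jP_j .
\]
These operators are symmetric, since $R_j(\lambda)^*=R_j(\bar\lambda)$, and
$P_0$ is the orthogonal projection onto the null space of $D_0$.

\begin{lem}\label{susy}
Each $P_j$ preserves the degree and vanishes in degrees $\ne q$. Moreover
$\oint\lambda R_j(\lambda)\,d\lambda=0$.
\end{lem}
\begin{pf}
Put $\widehat P=\sum t^jP_j$. The resolvent identity gives
$\widehat P^2=\widehat P$ and
$\widehat D\widehat P=\widehat P\widehat D=\frac1{2\pi i}\oint\lambda\widehat R\,d\lambda$.
In the integral for $\widehat P$ we may replace $\widehat R$ by its odd part
$\lambda(\lambda^2-\widehat D^2)^{-1}$, which preserves the degree. In a degree
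$\ne q$, $\widehat P$ is then an idempotent formal series without constant
term, hence $0$. Finally $\widehat D\widehat P=\widehat P\widehat D\widehat P=0$,
because $\widehat D$ changes the degree by $\pm1$.
\end{pf}

\begin{prop}\label{comp}
Let $\sigma=(E/k)^{1/2}\in\,]0,\lambda_0/2]$. For $f\in C_0^\infty(B_{2\sqrt N})$,
\[
\|\Pi_{k,E}f-\eta Qf\|\le\sigma^{-1}(C\eps)^N\|f\|_N .
\]
\end{prop}
\begin{pf}
Write $\Pi=\Pi_{k,E}=1_{[-\sigma,\sigma]}(\cD)$. Apply to (\ref{s.2}) the operator
$(\lambda-\cD)^{-1}\Pi$, which has norm $\le2/\lambda_0$, and integrate over the
circle. This gives $\|\Pi\eta Qf-\Pi f\|\le(C\eps)^N\|f\|_N$. Integrating
(\ref{s.2}) itself and using Lemma \ref{susy}, we get
$\|\cD\eta Qf\|\le(C\eps)^N\|f\|_N$. It remains to use
$\|(1-\Pi)u\|\le\sigma^{-1}\|\cD u\|$.
\end{pf}

\section{Bounds for the phase and the amplitude}\label{ph}

We use the following local result from \cite[Sections 4 and 5]{BS}. Near a point
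where $\Theta$ is non-degenerate of index $q$, there are properly supported
operators $\widetilde\Pi_k$ and $G_k=\cO(k^{-1}):L^2_{\rm comp}\to L^2_{\rm loc}$
on $(0,q)$-forms, such that
\begin{equation}\label{p.1}
\Box_k\widetilde\Pi_k,\ \ 1-\widetilde\Pi_k-\Box_kG_k\ =\ \cO(k^{-\infty}):
L^2_{\rm comp}\to L^2_{\rm loc}.
\end{equation}
The kernel of $\widetilde\Pi_k$ has the form (\ref{i.1}), with $\psi$ and $b_l$
smooth, $\psi(x,x)=0$ and $\Re\psi\le-c|x-y|^2$. On the diagonal,
$-d_x\psi=d_y\psi$ is the connection form of the unitary frame.

In the frame centered at $y$ the connection form vanishes at $y$. So the Taylor
series of $\psi$ at $(y,y)$ is $\psi_2(\zeta)+\varphi(\zeta)$,
$\zeta=(Z,Z')$, where $\psi_2$ is quadratic, $\Re\psi_2\le-c|Z-Z'|^2$ for real
$\zeta$, and $\varphi=\sum_{|\alpha|\ge3}\varphi_\alpha\zeta^\alpha$. In this
section $b_l(\zeta)=\sum b_{l,\alpha}\zeta^\alpha$ denotes the Taylor series of
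$b_l$ at $(y,y)$, extended by zero in degrees $\ne q$. The formal identity
\begin{equation}\label{p.2}
\sum_{j\ge0}t^jp_j(\zeta)=e^{\varphi(t\zeta)/t^2}\sum_{l\ge0}t^{2l}b_l(t\zeta)
\end{equation}
defines matrix polynomials $p_j=\sum p_{j,\alpha}\zeta^\alpha$ of degree $\le3j$.

\begin{prop}\label{ident}
The kernel of $P_j$ is $p_je^{\psi_2}$.
\end{prop}
\begin{pf}
By Lemma \ref{susy} it suffices to test on a fixed
$f\in C_0^\infty(\R^{2n})$ of degree $q$. Fix $M$ and take $E=k^{-M}$. Since
$\|\Pi_{k,E}\Box_k\|\le E$, (\ref{p.1}) gives
\[
\Pi_{k,E}f=\Pi_{k,E}\widetilde\Pi_kf+\cO(k^{-M})=\widetilde\Pi_kf+\cO(k^{-M}).
\]
Proposition \ref{comp}, with a large fixed $N$, then shows that
$\widetilde\Pi_kf=\sum_{j<M}t^jP_jf+\cO(t^M)$ in $L^2_{\rm loc}(\R^{2n})$. On
compact sets, Taylor's formula shows that the rescaled kernel of
$\widetilde\Pi_k$ is $\sum_{j<M}t^jp_je^{\psi_2}+\cO(t^M)$. Compare the
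coefficients.
\end{pf}

In particular $P_0$ has the kernel $b_0(0)e^{\psi_2}$. As $P_0$ is a non-zero
orthogonal projection, ${\rm tr}\,b_0(0)>0$. By continuity this holds uniformly
for $y$ near $x_0$.

\begin{prop}\label{pj}
For $j\ge1$ we have $|p_{j,\alpha}|\le C^jm_j\,j^{(j-|\alpha|)/2}$.
\end{prop}
\begin{pf}
Take $N=j+n+1$, $r=r_N$, $B=B_{\sqrt N}$, and let $M$ be the norm of
$p_je^{\psi_2}$ in $L^2(B\times B)$. We have $\psi_2=\cO(N)$ on complex balls of
radius $\cO(\sqrt N)$, and $\deg p_j\le3N$. Expanding $p_j$ in Legendre polynomials on
a cube of side $c\sqrt N$ in $B\times B$, we find, for every fixed $R$,
\begin{equation}\label{p.3}
|p_j(\zeta)|+|p_j(\zeta)e^{\psi_2(\zeta)}|\le C_R^NM,\qquad
\zeta\in\C^{4n},\ |\zeta|\le R\sqrt N .
\end{equation}
For $Z\in B$ and a unit vector ${\bf e}$, let $v(Z')=P_j(Z,Z')^*{\bf e}$. By
(\ref{p.3}) and Lemma \ref{test}, $\|\chi v\|_N\le C^NM$. Sobolev's inequality,
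(\ref{r.5}) and Proposition \ref{Rj} give
\[
\int\chi|v|^2=\langle(P_j\chi v)(Z),{\bf e}\rangle\le C^N\|P_j\chi v\|_{n+1}
\le C^NN^{j/2}r_N^{-j}M .
\]
Integrate over $Z\in B$ and sum over an orthonormal basis of vectors ${\bf e}$.
The left hand side becomes $\ge M^2$. Since $r_N^{-j}\le A_1^jm_N\le C^jm_j$ by
(\ref{i.3}), we get $M\le C^jj^{j/2}m_j$. Now apply (\ref{p.3}) and Cauchy's
inequalities on the polydisc of radius $\sqrt j$.
\end{pf}

From now on, until Section \ref{dec}, we take $r=r_N$. For every $\delta>0$ and
$1\le j<N$, the proposition gives
\[
t^j|p_j(\zeta)|\le(C\eps)^j(1+|\zeta|/\sqrt j)^{3j}\le(C_\delta\eps)^je^{\delta|\zeta|^2}.
\]
Choose $\delta$ small and then $\eps$ small. Summing over $j$, we get
\begin{align}
|Q(Z,Z')|&\le Ce^{C|Z|^2-c|Z'|^2},&&Z\in\C^{2n},\ Z'\in\R^{2n},\label{p.4}\\
|Q(Z,0)|+|\nabla Q(Z,0)|&\le Ce^{-c|Z|^2},&&Z\in\R^{2n},\label{p.5}
\end{align}
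where Cauchy's inequalities were used for the derivative.

The next step separates the phase from the amplitude in (\ref{p.2}).

\begin{prop}\label{jets}
Uniformly for $y$ near $x_0$,
\[
|\varphi_\alpha|\le C^{|\alpha|}m_{|\alpha|-2},\qquad
|b_{l,\alpha}|\le C^{|\alpha|+l+1}\,l!\,m_{|\alpha|+2l}.
\]
\end{prop}
\begin{pf}
Introduce the formal series
\[
{\cal B}(\zeta,\xi)=\sum_{l\ge0}b_l(\zeta)\frac{\xi^{l+1}}{(l+1)!},\qquad
G(\zeta,\xi)={\cal B}(\zeta,\xi+\varphi(\zeta)).
\]
The coefficient of $\xi^i/i!$ in $G$ is
$\sum_{l\ge\max(i-1,0)}b_l\varphi^{l+1-i}/(l+1-i)!$. This is also the
coefficient of $h^{i-1}$ in $e^{\varphi/h}\sum h^lb_l$. By (\ref{p.2}), the
coefficient of $\zeta^\alpha\xi^i$ in $G$ is therefore
\[
p_{j,\alpha}/i!,\qquad j=|\alpha|+2i-2,
\]
where $p_j=0$ for $j<0$. For $j\ge1$ it is bounded by
$C^jm_jj^{i-1}/i!\le(Ce)^jm_j$. Give $\zeta$ the weight $1$ and $\xi$ the weight
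$2$. Then $G=b_0(0)\xi+\sum_{j\ge1}G^{(j)}$, where $G^{(j)}$ is homogeneous of
weight $j+2$ and is bounded by $C^jm_j$ on the polydisc of radius $2$.

Fix $N\ge1$, put $s=\delta/\mu_N$ with $\delta$ a small constant, and let
\[
G_N^\flat=b_0(0)\xi+\sum_{j=1}^Ns^jG^{(j)} .
\]
This polynomial agrees with $s^{-2}G(s\zeta,s^2\xi)$ up to weight $N+2$, and
differs from $b_0(0)\xi$ by $\cO(\delta)$ on the polydisc. By Rouch\'e's
theorem, ${\rm tr}\,G_N^\flat(\zeta,\cdot)$ has exactly one zero
$\xi=-\varphi^\flat(\zeta)$ in the unit disc. It is holomorphic in $\zeta$ and
vanishes at $0$.

On the other hand $G(\zeta,-\varphi(\zeta))={\cal B}(\zeta,0)=0$, so
$G_N^\flat(\zeta,-s^{-2}\varphi(s\zeta))=\cO(\zeta^{N+3})$. Since
$\partial_\xi{\rm tr}\,G_N^\flat(0,0)={\rm tr}\,b_0(0)\ne0$, it follows that
\[
\varphi^\flat(\zeta)=s^{-2}\varphi(s\zeta)+\cO(\zeta^{N+3}).
\]
Consequently $G_N^\flat(\zeta,\xi-\varphi^\flat(\zeta))$ agrees with
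$s^{-2}{\cal B}(s\zeta,s^2\xi)$ up to weight $N+2$. Both this function and
$\varphi^\flat$ are bounded on the unit polydisc, independently of $N$. Cauchy's
inequalities give $s^N|\varphi_\alpha|\le1$ for $|\alpha|=N+2$, and
$s^N|b_{l,\alpha}|\le C(l+1)!$ for $|\alpha|+2l=N$. Finally
$s^{-N}=\delta^{-N}m_N$.
\end{pf}

\section{The spectral projection and the null-projection}\label{gl}

We first turn Proposition \ref{comp} into a pointwise estimate.

\begin{prop}\label{point}
Let $N\ge2n+2$ and $\sigma=(E/k)^{1/2}\in\,]0,\lambda_0/2]$. Then for all
$x\in X$, with $x=y+tZ$ on the support of $\eta$,
\[
|k^{-n}K_{k,E}(x,y)-\eta Q(Z,0)|\le\big(\sigma^{-1}(C\eps)^N\big)^{1/(4n+4)} .
\]
\end{prop}
\begin{pf}
Let $w$ be a form on $X$ with $\|w\|=1$, and put
$v=\Pi_{k,E}w-Q(\eta w)$ near $B_{2\sqrt N}$. Lemma \ref{ell} applies to the
first term. Lemma \ref{test}(c) applies to the second, by (\ref{p.4}). Hence
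$T(v)\le C^N$ and $\|\chi v\|_N\le C^N$. Since both operators are symmetric,
Proposition \ref{comp} gives
\[
\int\chi|v|^2=\langle w,(\Pi_{k,E}-\eta Q)\chi v\rangle\le\sigma^{-1}(C\eps)^N .
\]
By Lemma \ref{test}(b), $|v(0)|\le(\sigma^{-1}(C\eps)^N)^{1/4}$. As $w$ is
arbitrary, the same bound holds for the $L^2$ norm of
$g=k^{-n}K_{k,E}(\cdot,y)-\eta Q(\cdot,0)$.

By (\ref{r.1}) and duality, $k^{-n}K_{k,E}(\cdot,y)$ is bounded in $L^2$. By
(\ref{r.1}) again and (\ref{p.5}), $|g|+|t\nabla g|\le C$ on $X$. So
$|g|\ge|g(x)|/2$ on the ball of radius $ct|g(x)|$ around any point $x$, and
$|g(x)|^{2n+2}\le C\|g\|^2$.
\end{pf}

Next we resum $Q$. In the coordinates and frames of Section \ref{resc}, put
\begin{align*}
\psi^{[N]}(x,y)&=\sum_{|\alpha|\le N+1}\partial_x^\alpha\psi(y,y)\frac{(x-y)^\alpha}{\alpha!},\\
b^{[N]}(x,y;k)&=\sum_{|\alpha|+2l<N}k^{-l}\partial_x^\alpha b_l(y,y)\frac{(x-y)^\alpha}{\alpha!}.
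\end{align*}
Centering the frame at $y$ only changes the linear term of $\psi^{[N]}$.

\begin{lem}\label{resum}
In the centered frame, for $|x-y|\le cr$,
\[
|e^{k\psi^{[N]}(x,y)}b^{[N]}(x,y;k)-Q(Z,0)|\le(C\eps)^N .
\]
If $m_j=1$, this remains true when both sums are extended to all $\alpha$,
keeping the restriction $2l<N$.
\end{lem}
\begin{pf}
The first term is $e^{\psi_2(Z,0)}F(t)$, where
\[
F(s)=e^{\varphi(sZ,0)/s^2}\sum_ls^{2l}b_l(sZ,0)
\]
and the series are truncated as in the statement. The Taylor polynomial of $F$
of degree $N-1$ is $\sum_{j<N}s^jp_j(Z,0)$. We use Proposition \ref{jets}, with
$m_j\le r^{-j}$ for $j\le N$ and $l!\le N^l$. If $\delta$ is a small constant, it
shows that $F$ is holomorphic and $|F(s)|\le Ce^{C\delta|Z|^2}$ for
\[
|s|\le s_0:=\delta r/(|Z|+\sqrt N).
\]
We have $t\le s_0/2$ when $|x-y|\le\delta r/4$ and $\eps\le\delta/4$. By Cauchy's
inequalities, the difference to be estimated is at most
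\[
C(t/s_0)^Ne^{C\delta|Z|^2+\Re\psi_2(Z,0)}
\le C(\eps/\delta)^N(1+|Z|/\sqrt N)^Ne^{-c|Z|^2}\le(C\eps)^N .
\]
\end{pf}

If $\Theta$ is non-degenerate on all of $X$, there is a spectral gap
\cite{BS,MM}:
\begin{equation}\label{gap}
{\rm Spec}\,\Box_k\subset\{0\}\cup[ck,\infty[\,.
\end{equation}
In that case $K_k=K_{k,E}$ for $0\le E<ck$. We can now state the main theorems.

\begin{thm}\label{main}
Assume that the data are of class $\Cm$ near $x_0$, and that $\Theta(x_0)$ is
non-degenerate of index $q$. There are a neighborhood $U$ of $x_0$, constants
$c,C>0$ and integers $N=N(k)$ with the following properties, in the coordinates
and frames of Section \ref{resc}. At the diagonal points of $U\times U$,
\begin{equation}\label{g.1}
|\partial^\alpha\psi|\le C^{|\alpha|+1}|\alpha|!\,m_{|\alpha|},\qquad
|\partial^\alpha b_l|\le C^{|\alpha|+l+1}|\alpha|!\,l!\,m_{|\alpha|+2l}.
\end{equation}
For $y\in U$, large $k$ and $e^{-c\tau(k)}\le E\le ck$,
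\begin{align}
K_{k,E}(x,y)&=k^ne^{k\psi^{[N]}}b^{[N]}+\cO(e^{-c\tau(k)}),
&&|x-y|\le c\sqrt{\tau(k)/k},\label{g.2}\\
|K_{k,E}(x,y)|&\le Ck^ne^{-ck\,d(x,y)^2}+Ce^{-c\tau(k)},&&x\in X.\label{g.3}
\end{align}
If $\Theta$ is non-degenerate on all of $X$, this also holds for $E=0$.
\end{thm}
\begin{pf}
Proposition \ref{jets} gives (\ref{g.1}). Let $A$ be a large constant, and let $N$
realize the maximum in $\tau(k/A)$. By Lemma \ref{tau},
$\eps\le A_1A^{-1/2}$, $r_N\ge A_1^{-1}\sqrt{\tau(k)/k}$, and
\[
(C\eps)^N=(CA_1A^{-1/2})^Ne^{-\tau(k/A)}\le e^{-\tau(k)/(2A)} .
\]
Apply Proposition \ref{point}, Lemma \ref{resum} and (\ref{p.5}). The factor
$\sigma^{-1}\le k^{1/2}e^{c\tau(k)/2}$ and the powers of $k$ are absorbed when $c$
is small, since $\tau(k)/\log k\to\infty$. The last claim follows from
(\ref{gap}).
\end{pf}

\begin{thm}\label{main.an}
Assume that the data are real analytic near $x_0$, and that $\Theta(x_0)$ is
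non-degenerate of index $q$. Fix analytic unitary frames. There are a
neighborhood $U$ of $x_0$ and functions $\psi$, $b_l$, holomorphic in a fixed complex
neighborhood of $\overline U\times\overline U$, such that the following holds.
The $b_l$ act in degree $q$ and satisfy $|b_l|\le C^{l+1}l!$. On $U\times U$
we have $\Re\psi\le-c|x-y|^2$, and for $e^{-ck}\le E\le ck$,
\begin{equation}\label{g.4}
K_{k,E}(x,y)=k^ne^{k\psi(x,y)}\sum_{l\le k/C}b_l(x,y)k^{-l}+R(x,y),
\end{equation}
where $|\partial^\alpha R|\le C_\alpha e^{-ck}$ for every $\alpha$. If $\Theta$ is
non-degenerate on all of $X$, this also holds for $E=0$.
\end{thm}
\begin{pf}
The statement is invariant under analytic changes of coordinates and unitary
frames, so we work as in Section \ref{resc}, with $m_j=1$. By (\ref{g.1}), the
Taylor series of $\psi$ and $b_l$ at $(x_0,x_0)$ converge in a fixed polydisc,
and the sums obey $|b_l|\le C^{l+1}l!$. The bounds (\ref{g.1}) are uniform along
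the diagonal, so the restrictions to the diagonal of $\partial^\alpha\psi$ and
$\partial^\alpha b_l$ are analytic. Hence the sums have the same jets as $\psi$
and $b_l$ at all diagonal points near $(x_0,x_0)$, and we replace $\psi,b_l$ by
these sums.

Now $r$ is a constant. Take $N=2[k/C]+1$ with $C$ large, so that the quantity
$(C\eps)^N$ in Proposition \ref{point} and Lemma \ref{resum} is
$\cO(e^{-ck})$. These two results give $R=\cO(e^{-ck})$. Every derivative of $R$
is bounded by a power of $k$, by (\ref{r.1}) and $\Re\psi\le0$. Interpolation
gives the bounds on the derivatives, after shrinking $U$ and $c$ once.
\end{pf}

\begin{rem}\rm
Without a global hypothesis, an exponential lower bound on $E$ is needed. Take
the trivial bundle over an elliptic curve, with a non-constant analytic weight.
By Poincar\'e's inequality, the non-zero eigenvalues on functions are
$\ge e^{-Ck}$. Below this level the projection has rank one in degree $0$, so
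(\ref{g.4}) fails where the curvature is positive.
\end{rem}

\begin{rem}\label{nec}\rm
When $L$ is positive, analyticity of its metric is necessary for (\ref{g.4}), even
along a subsequence and with merely smooth $\psi$ and $b$. Indeed, (\ref{g.4})
implies that $K_k$ has no zeros in a fixed neighborhood of $(x_0,x_0)$. In
holomorphic frames the functions $k^{-1}\log|K_k|$ are then pluriharmonic in
$(x,\bar y)$ and bounded above, and on the diagonal they converge to the weight
of $L$. By Harnack's principle the weight is analytic. A similar normal family
argument appears in \cite{Chr3}.
\end{rem}

\section{Decay away from the diagonal}\label{dec}

In this section $\Theta$ is non-degenerate on all of $X$. By (\ref{gap}) we may
decrease $\lambda_0$ so that
\begin{equation}\label{d.1}
\|(\lambda-\cD)^{-1}\|\le C\ \hbox{ for }|\lambda|=\lambda_0,\qquad
\Pi_{k,0}=\frac1{2\pi i}\oint(\lambda-\cD)^{-1}d\lambda .
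\end{equation}
We always take $|\lambda|=\lambda_0$, and write $\tau=\tau(k)$.

\begin{lem}\label{loc}
Assume {\rm(\ref{H})}. If $(\lambda-\cD)u=0$ in $B(y,r)$, then
\[
\|u\|_{L^2(B(y,t))}\le(C\eps)^{N/2}\|u\|_{L^2(B(y,r))}.
\]
The same holds for any symmetric operator of the form {\rm(\ref{r.2})} that
satisfies {\rm(\ref{H})} and has the same $D_0$.
\end{lem}
\begin{pf}
Normalize the last norm to be $1$. By Lemmas \ref{ell} and \ref{test}, $f=\chi u$
has $\|f\|_N\le C^N$. Use (\ref{s.2}) at $\bar\lambda$ and integrate by parts:
\[
\int\chi|u|^2=\langle u,f\rangle=-\langle u,g(\bar\lambda)\rangle\le(C\eps)^N .
\]
The results used here depend only on the properties listed in the statement.
\end{pf}

\begin{prop}\label{step}
Let the data be $\Cm$ near a compact set $\Gamma$. Let
$\rho=\beta\sqrt{\tau/k}$, where $\beta>0$ is a sufficiently small constant. If
$y\in\Gamma$ and $(\lambda-\cD)u=0$ in $B(y,2\rho)$, then
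\[
|u(y)|\le e^{-c\tau}\sup_{B(y,2\rho)}|u| ,\qquad c=c(\beta)>0.
\]
\end{prop}
\begin{pf}
Let $N$ realize the maximum in $\tau(k)$, and put
$\widetilde\cD=\sum_{j<N}t^jD_j$. This is a symmetric operator of the form
(\ref{r.2}), whose coefficients are Taylor polynomials of the $c_a$. We have
$t\le\rho$. So on $B(y,2\rho)$ the coefficients of $1$ and $\nabla_a$ in
$\cD-\widetilde\cD$ are bounded by
\[
(C\rho)^Nm_N=(C^2\beta^2\tau/N)^{N/2}e^{-\tau}\le e^{C^2\beta^2\tau/2-\tau}\le e^{-\tau/2}.
\]
By Lemma \ref{tau}, $\rho\mu_N\le\beta$. Hence the Taylor polynomials are
bounded on a complex ball around $y$ whose radius is a large multiple of $\rho$.
Thus $\widetilde\cD$ satisfies (\ref{H}) with $r=\rho$, to all orders, with a
fixed $A_0$.

Take $\vartheta\in C_0^\infty(B(y,2\rho))$ equal to $1$ on $B(y,\rho)$, with
$|d\vartheta|\le C/\rho$. Put
$\cD'=\cD+\vartheta(\widetilde\cD-\cD)\vartheta$. By (\ref{r.1}),
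\[
\|(\cD'-\cD)w\|\le Ce^{-\tau/2}(\|\cD w\|+\|w\|).
\]
So $\lambda-\cD'$ is invertible, and its inverse differs from
$(\lambda-\cD)^{-1}$ by $\cO(e^{-\tau/2})$.

Suppose that $|u|\le1$ on $B(y,2\rho)$, and let
$u'=(\lambda-\cD')^{-1}(\lambda-\cD)\vartheta u$. Since
$(\lambda-\cD)\vartheta u=-[\cD,\vartheta]u$, we have
\[
\|u'-\vartheta u\|\le Ck^{n/2}e^{-\tau/2},\qquad
(\lambda-\widetilde\cD)u'=0\ \hbox{ in }B(y,\rho).
\]
Apply Lemma \ref{loc} to $\widetilde\cD$ and $u'$, with $r=\rho$ and the order
$[\delta k\rho^2]=[\delta\beta^2\tau]$, where $\delta$ is a small constant. We obtain
$\|u\|_{L^2(B(y,t))}\le Ck^{n/2}e^{-c\tau}$. Conclude by (\ref{r.1}) and
$\tau/\log k\to\infty$.
\end{pf}

\begin{thm}\label{decay}
If the data are $\Cm$ and $\Theta$ is non-degenerate on $X$, then
{\rm(\ref{i.5})} holds for all $x,y\in X$.
\end{thm}
\begin{pf}
For $d\le C_1\sqrt{\tau/k}$, with any fixed $C_1$, this follows from (\ref{g.3}).
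Let $d$ be larger. Take $w$ supported in $B(y,t)$ with $\|w\|=1$. The form
$u=(\lambda-\cD)^{-1}w$ solves the homogeneous equation outside $B(y,t)$. By
(\ref{d.1}) and (\ref{r.1}), it is bounded outside $B(y,2t)$. Starting from
$x$, we can apply Proposition \ref{step} at least $cd/\rho$ times, and we get
$|u(x)|\le Ce^{-c\sqrt{k\tau}\,d}$. Integration in $\lambda$ gives the same bound
for $|\Pi_{k,0}w(x)|$, hence for the norm of $k^{-n}K_k(\cdot,x)$ in
$L^2(B(y,t))$. It remains to apply (\ref{r.1}) at $y$.
\end{pf}

\begin{rem}\rm
For arbitrary smooth data, the $c_a$ in finitely many Darboux charts satisfy the
$\Cm$ bounds for some sequence obeying the first two conditions in (\ref{i.3}).
The third condition was not used for large $d$. So $K_k=\cO(e^{-A\sqrt{k\log k}})$
off the diagonal for every $A$. This extends the theorem of \cite{Chr2} to all
signatures.
\end{rem}

\begin{thm}\label{barrier}
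Let $\Theta$ be non-degenerate on $X$, and let the data be smooth on $X$ and
analytic outside a closed set $S$. If $x\ne y$ do not belong to the same connected
component of $S$, then $K_k=\cO(e^{-ck})$ uniformly near $(x,y)$, for some $c>0$.
\end{thm}
\begin{pf}
The points $x,y$ lie in different components of the compact set $S\cup\{x,y\}$.
So this set is a disjoint union of two compact sets, one containing $x$ and the
other $y$. Choose $\vartheta\in C^\infty(X)$ equal to $1$ near the first and to $0$
near the second. The data are analytic near $\Gamma={\rm supp}\,d\vartheta$.

Let $w$ be supported in a small neighborhood of $y$, with $\|w\|=1$, and put
$u=(\lambda-\cD)^{-1}w$. Proposition \ref{step}, with $m_j=1$ and small $\beta$,
gives $u=\cO(e^{-ck})$ on $\Gamma$. Since
$(\lambda-\cD)\vartheta u=-[\cD,\vartheta]u$, (\ref{d.1}) gives
$\|\vartheta u\|=\cO(e^{-ck})$. Hence $\|\vartheta\Pi_{k,0}w\|=\cO(e^{-ck})$. Now use
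(\ref{r.1}) in each variable.
\end{pf}

\section{Examples: Tori and non-analytic metrics}\label{ex}

\subsection{Optimality of the estimates}

\begin{thm}\label{sharp}
Let $(m_j)$ satisfy {\rm(\ref{i.3})} and let $0\le q\le n$. There is a complex
torus $X$ of dimension $n$, with data of class $\Cm$ and curvature of index $q$,
such that for all large $k$ and all $u\in[0,1/2]$, the point $x=(u,0,\dots,0)$
satisfies
\begin{equation}\label{e.1}
|K_k(x,0)|\ge ck^n\exp\Big(-C\min\big(ku^2,\sqrt{k\tau(k)}\,u\big)\Big).
\end{equation}
\end{thm}
\begin{pf}
First let $n=1$, $q=0$. On $X_1=\C/(\Z+i\Z)$, with $z=x_1+ix_2$ and the flat metric,
let $L_1$ be the theta bundle. The holomorphic sections of $L_1^k$ have the
pointwise norm $|f|e^{-\pi kx_2^2}$ and the basis
\[
\theta_a(z)=\sum_{p\equiv a\ {\rm mod}\ k}e^{-\pi p^2/k+2\pi ipz},\qquad a\in\Z/k\Z .
\]
Take $dv=V(x_2)\,dx_1dx_2$, where
\[
V(x_2)=1-\sum_{\nu\ne0}\delta_\nu e^{2\pi i\nu x_2},\qquad
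\delta_\nu=\frac1{8\nu^2}\inf_{j\ge0}\frac{j^jm_j}{|\nu|^j}.
\]
Then $\sum\delta_\nu\le1/2$ and $|V^{(j)}|\le(2\pi j)^jm_j$ for $j\ge1$, so $V$ is
a positive $\Cm$ function. The $\theta_a$ are orthogonal. Unfolding the integral
gives
\[
\int|\theta_a|^2e^{-2\pi kx_2^2}dv=\frac{F(a/k)}{\sqrt{2k}},\qquad
F(\xi)=1-\sum_{\nu\ne0}\delta_\nu e^{-\pi\nu^2/2k}e^{2\pi i\nu\xi}.
\]
By the geometric series, $1/F=\sum f_\nu e^{2\pi i\nu\xi}$ with
\begin{equation}\label{e.2}
f_\nu=f_{-\nu}\ge0,\qquad f_{l\nu}\ge(\delta_\nu e^{-\pi\nu^2/2k})^l\quad(l\ge0,\ \nu\ne0).
\end{equation}
For real $u$,
\[
K_k(u,0)=\sqrt{2k}\sum_{j\in\Z}e^{-\pi j^2k/2}\sum_{p\in\Z}
e^{-2\pi(p+jk/2)^2/k}\,\frac{e^{2\pi ipu}}{F(p/k)} .
\]
The terms with $j\ne0$ contribute $\cO(ke^{-\pi k/2})$. By Poisson's formula, the
term $j=0$ equals
\[
k\sum_{\nu,\ell\in\Z}f_\nu\,e^{-\pi k(u-\nu/k-\ell)^2/2}.
\]
All terms here are non-negative. The one with $\nu=\ell=0$ is at least
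$ke^{-\pi k/8}$, which dominates the error. Therefore
\begin{equation}\label{e.3}
|K_k(u,0)|\ge\frac k2\,\sup_\nu f_\nu\,e^{-\pi k(u-\nu/k)^2/2},\qquad 0\le u\le\frac12 .
\end{equation}

For $u\le\sqrt{\tau/k}$, take $\nu=0$. For larger $u$, let $\nu$ be an integer in
$[\sqrt{k\tau},2\sqrt{k\tau}]$. For all $j\ge1$,
\[
\frac{\nu^j}{j^jm_j}\le\Big(\frac{4\tau}j\Big)^{j/2}\frac{(k/j)^{j/2}}{m_j}\le e^{2\tau}e^{\tau},
\]
so $\delta_\nu\ge e^{-4\tau}$ for large $k$. Use (\ref{e.3}) with the index $l\nu$,
where $l=[ku/\nu]\le u\sqrt{k/\tau}$. By (\ref{e.2}),
\[
|K_k(u,0)|\ge\frac k2\,e^{-(4+2\pi)\tau l-2\pi\tau}\ge\frac k2\,e^{-C\sqrt{k\tau}\,u}.
\]

For $n=q=1$, take $L_1^{-1}$ and the density $V^{-1}dx_1dx_2$. A form
$g\,d\bar z$ is harmonic exactly when $\bar g/V$, viewed through the metric as a
section of $L_1^k$, is holomorphic. Its norm is a constant times the norm of that
section for the density $V\,dx_1dx_2$. So the kernel has the same modulus as
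before, up to factors bounded above and below.

In general, take the product of one of these two examples with $n-1$ copies of
$X_1$, each with constant density and the bundle $L_1$ or $L_1^{-1}$. By
K\"unneth's formula the kernel is the product of the kernels, and each
additional factor has modulus $\asymp k$ at $(0,0)$.
\end{pf}

Thus (\ref{i.5}) is optimal at every distance, and so is the remainder in Theorem
\ref{main}. Indeed, suppose $\tau=o(k)$, which is the case unless $\Cm$ is the
analytic class. Take $u=A\sqrt{\tau/k}$ with $A$ large. By (\ref{e.1}), any kernel
bounded by $k^Ce^{-ckd^2}$ differs from $K_k$ by at least $e^{-C'\tau}$ at this
point, however its phase and amplitude are chosen. In the analytic class,
(\ref{e.1}) shows that $K_k$ is not smaller than $e^{-Ck}$ at a fixed distance from
the diagonal.

\subsection{The conjecture of Zelditch}

Let $L$ be ample. Then $X$ is projective, so it embeds analytically in some
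$\R^M$, and $L$ has an analytic metric $h_0$ of positive curvature. We fix an
analytic Hermitian metric on $X$ and an analytic density.

\begin{cor}\label{zel}
Let $S\subset X$ be non-empty, closed and totally disconnected. Then $L$ has a
smooth metric of positive curvature which is not analytic at any point of $S$,
and such that for every $\delta>0$ there is $c>0$ with $K_k(x,y)=\cO(e^{-ck})$,
uniformly for $d(x,y)\ge\delta$.
\end{cor}
\begin{pf}
There is a smooth function $f$ on $\R^M$ which is flat on $S$, and positive and
analytic outside $S$. For $S=\{p\}$, take $\exp(-|x-p|^{-2})$. In general, take a
smooth function that is flat on $S$ and positive elsewhere, and approximate it on
$\R^M\setminus S$ by an analytic function in the fine $C^\infty$ topology, using
Whitney's theorem \cite{Wh}. Since $S$ has no interior in $X$, $f|_X$ is not analytic
at any point of $S$. Apply Theorem \ref{barrier} to $h_0e^{-sf}$ with $s>0$ small, and
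use compactness.
\end{pf}

The proof also works with the K\"ahler metric and the volume form defined by the
curvature, since they are analytic outside $S$. The set $S$ may be a Cantor set
of almost full measure. We end by showing that the condition on $S$ is exact.

\begin{thm}\label{converse}
Let $S\subset X$ be closed, and let $x\ne y$ belong to the same connected component
of $S$. Then $L$ has a smooth metric of positive curvature, analytic outside $S$,
for which $\limsup k^{-1}\log|K_k(x,y)|=0$.
\end{thm}
\begin{pf}
We consider the kernels in degree $0$, with norms defined by $dv$. Let
\[
\Omega=\{\zeta\in\C^M;\ |\Im\zeta|<\tfrac12{\rm dist}(\Re\zeta,S)\},
\]
and let ${\cal F}$ be the closure of the real polynomials in
$C^\infty(X)\times{\rm Hol}(\Omega)$. This is a Fr\'echet space. Its elements are
analytic on $X\setminus S$, and it contains all entire functions that are real on
$\R^M$. For $w$ in the open subset where $h_0e^{-w}$ has positive curvature, let
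$K_k^w$ be the corresponding kernel. For fixed $k$, $|K^w_k(x,y)|$ is continuous in $w$.

Suppose the theorem is false. Then $K_k^w(x,y)$ is exponentially small for each
such $w$. By Baire's theorem there are a polynomial $w_0$, an integer $\ell$, a
compact set $\Gamma\subset\Omega$ and $c_0>0$ such that for all $k$,
\begin{equation}\label{e.4}
|K_k^{w_0+w}(x,y)|\le c_0^{-1}e^{-c_0k}\quad\hbox{if }\quad
\|w\|_{C^\ell(X)}+\sup_\Gamma|w|\le c_0 .
\end{equation}
Let $K$, $\Pi$ and $\psi$ refer to the analytic metric $h_0e^{-w_0}$. We use the
Riemannian distance $d$ for which $-\Re\psi=d^2(1+\cO(d))$.

If $p$ is close enough to $S$, then $|\Re\zeta-p|\ge|\Im\zeta|$ for all
$\zeta\in\Gamma$. We can join $x$ to $y$ by a smooth embedded arc in $X$ made of
such points. Divide it by $p_0=x,p_1,\dots,p_{\nu+1}=y$ into pieces of equal length
$\delta\asymp1/\nu$. Here $\nu$ is large but independent of $k$. For $1\le i\le\nu$ put
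\[
w_i(\zeta)=k^{-2\ell-1}\exp\Big(-k^4\sum_a(\zeta_a-p_{i,a})^2\Big),\qquad W=\sum s_iw_i .
\]
Then $\|w_i\|_{C^\ell(X)}+\sup_\Gamma|w_i|=\cO(1/k)$. On holomorphic sections let
${\cal T}=\Pi e^{-W}\Pi$, and put $F(s)=({\cal T}^{-1}K(\cdot,y))(x)$. This function
is holomorphic and $\cO(k^n)$ for $|s_i|\le2$. For real $s$, $|F(s)|$ equals
$|K_k^{w_0+W/k}(x,y)|$ up to a bounded factor. So (\ref{e.4}) gives
$F=\cO(e^{-c_0k})$ on $[-1,1]^\nu$. Interpolating between $C^0$ and $C^{2\nu}$, we get
\begin{equation}\label{e.5}
|\partial_{s_1}\cdots\partial_{s_\nu}F(0)|\le C_\nu k^{n/2}e^{-c_0k/2}.
\end{equation}

On the other hand $w_iw_j=\cO(e^{-k^2})$ on $X$ for $i\ne j$. The Neumann series for
${\cal T}^{-1}$ therefore gives
\begin{equation}\label{e.6}
\partial_{s_1}\cdots\partial_{s_\nu}F(0)=
\sum_\pi(\Pi w_{\pi(1)}\Pi\cdots w_{\pi(\nu)}\Pi)(x,y)+\cO(e^{-k^{3/2}}),
\end{equation}
where $\pi$ runs over all permutations. Up to errors $\cO(e^{-k^{4/3}})$, each
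$w_i$ may be restricted to the ball $B(p_i,k^{-5/4})$. For large $\nu$, Theorems
\ref{main.an} and \ref{decay} give the following on products of such balls.
\begin{itemize}
\item For consecutive points, $K=K(p_i,p_{i+1})(1+o(1))$ in fixed frames, and
$|K|\asymp k^ne^{-k\gamma_i}$, where
$\gamma_i=-\Re\psi(p_i,p_{i+1})\le2\delta^2$.
\item For $|i-j|\ge2$ we have $d(p_i,p_j)\ge1.9\,\delta$, and
$K=\cO(k^ne^{-3k\delta^2})$.
\end{itemize}
So the term $\pi={\rm id}$ in (\ref{e.6}) has modulus comparable to a power of $k$
times $e^{-k\sum\gamma_i}$. Any other $\pi$ defines a path from $p_0$ to
$p_{\nu+1}$ with $\nu+1$ distinct edges, in which some of the edges
$\{p_i,p_{i+1}\}$ are replaced by equally many edges of the second kind. Its
contribution is exponentially smaller. Since
$\sum\gamma_i\le2(\nu+1)\delta^2=\cO(1/\nu)$, this contradicts (\ref{e.5}) when $\nu$
is large.
\end{pf}

\section{Appendix: Derivatives up to order $N$}

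\noindent{\bf Proof of Lemma \ref{test}.}
For $f$ supported in $B_{2\sqrt N}$, put
$T_p(f)=\max_{|\alpha|\le p}N^{-|\alpha|/2}\|\partial^\alpha f\|$. Leibniz' formula gives
\[
T_N(\chi v)\le C^NT(v),\qquad T_p(a_jf)\le C\sqrt N\,T_{p+1}(f)\quad(p<N).
\]
By (\ref{r.6}) and induction, $\|f\|_p\le C^pT_p(f)$. This proves (a). Part (b) follows
from the Sobolev and interpolation inequalities on $B_1$:
\[
|v(0)|\le C\|v\|_{H^{n+1}}\le C\|v\|_{L^2}^{1/2}\|v\|_{H^{2n+2}}^{1/2}.
\]
In (c), Cauchy's inequalities give
$|\partial^\alpha v|\le\alpha!\,N^{-|\alpha|/2}\le N^{|\alpha|/2}$ on $B_{2\sqrt N}$, for
$|\alpha|\le N$. \hfill$\#$\medskip

\noindent{\bf Proof of Lemma \ref{ell}.}
We use the classical method of nested balls. Write
$\cD=\sum_{a\ge1}\gamma_a\partial_{Z_a}+\gamma_0$. By (\ref{H}) and $t/r\le N^{-1/2}$, we
have on $B_{3\sqrt N}$, for $|\beta|\le N$,
\[
|\partial^\beta\gamma_a|\le C|\beta|!\,N^{-|\beta|/2}\quad(a\ge1),\qquad
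|\partial^\beta\gamma_0|\le C|\beta|!\,N^{(1-|\beta|)/2}.
\]
Moreover $\gamma_a=c_a(y)+\cO(\eps)$ for $a\ge1$, and $\sum c_a(y)\partial_a$ is
elliptic. Let $B^p$ be the ball of radius $3\sqrt N-p/\sqrt N$, $0\le p\le N$.
Plancherel's formula, applied after a cutoff, gives for small $\eps$
\[
\|\partial v\|_{L^2(B^{p+1})}\le C\Big\|\sum_{a\ge1}\gamma_a\partial_av\Big\|_{L^2(B^p)}
+C\sqrt N\|v\|_{L^2(B^p)} .
\]
Let $M_p$ be the supremum of $\|\partial^\alpha u\|_{L^2(B^p)}$ over $|\alpha|=p$ and over
all $u$ satisfying the hypothesis. This set of $u$ is stable under $\cD$, and
$M_0\le1$. Apply the last inequality to $v=\partial^\alpha u$, and expand
$\partial^\alpha\cD u$ by Leibniz' formula. Since
$\sum_{|\beta|=i}\binom\alpha\beta i!=\binom pi\,i!\le N^i$, we obtain
\[
M_{p+1}\le C\sum_{i=0}^pN^{(i+1)/2}M_{p-i},\qquad p<N .
\]
By induction $N^{-p/2}M_p\le(C+1)^p$. All the balls $B^p$ contain $B_{2\sqrt N}$, so the
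lemma follows. \hfill$\#$

\end{document}
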